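# Controlling the largest eigenvalue of directed networks at provably low cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restrepo, Ott, and Hunt proposed lowering the largest eigenvalue of a network by removing the nodes of greatest dynamical importance. That strategy carries no guarantee, and the general guarantees found since apply to undirected networks and allow the target to be exceeded. We give a deterministic polynomial-time strategy that meets any target on any weighted directed network of $N$ nodes. Its cost is within a factor $O(\log N\log\log N+\log\kappa)$ of that of any other solution, where $\kappa$ measures the mismatch between left and right eigenvectors in the network that solution leaves behind. We also obtain a bound free of $\kappa$: if removing a fraction $f$ of the nodes of an unweighted network suffices, our strategy removes a fraction $O(\log N\sqrt{f\log\log N})$. The results extend to links. They rest on a modified importance that obeys an exact inequality for removed sets of any size.

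---

The largest eigenvalue $\lambda$ of the adjacency matrix sets the threshold of many processes on networks. Among them are (i) the synchronization of coupled oscillators [1], (ii) the persistence of an infection [2], and (iii) percolation on locally treelike directed networks [3]. Suppressing such a process amounts to bringing $\lambda$ down to a target $T$, preferably by removing as little of the network as possible.

Restrepo, Ott, and Hunt [4] defined the dynamical importance of node $k$ as the relative drop in $\lambda$ caused by its removal. They estimated it by

$$\hat I_k=\frac{v_ku_k}{v^Tu},\tag{1}$$

where $u$ and $v$ are the right and left leading eigenvectors, and proposed repeatedly removing the node of largest $\hat I_k$. Later work refined the estimate [5,6] and showed that optimal removal is NP-hard [7]. For undirected networks, Saha *et al.* [8] used counts of closed walks to reach $(1+\epsilon)T$, for fixed $\epsilon>0$, at $O(\log^2N)$ times the optimal cost, or $O(\log N)$ times with a slower method. For directed networks, continuous reductions of the weights can be optimized by geometric programming [9]. For outright removal we know of a general guarantee only in the extreme case where all cycles must be destroyed [10,11]. Here we provide one for every target and every directed network.

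We describe a network on $V=\{1,\dots,N\}$, $N\ge4$, by a nonnegative matrix $A$, with $A_{ij}>0$ when there is a link $i\to j$. Removing node $k$ costs $c_k>0$. For any vector $g$ we write $g(S)=\sum_{k\in S}g_k$. Let $A_X$ be the principal submatrix on $X$ and $\lambda(X)$ its spectral radius. Given $T\ge0$, we call $R$ *admissible* if $\lambda(V\setminus R)\le T$, and we denote by $c^*$ the least cost of an admissible set. *Component* always means strongly connected component, so $\lambda(X)$ is the largest value of $\lambda$ over the components of $X$. Matrix inequalities are entrywise and $\log$ has base 2. We put $\Lambda=\log N\log\log N$ and $W=\max(2,T/a)$, where $a$ is the smallest positive entry of $A$.

An admissible set $R$ has *asymmetry at most* $\kappa\geq1$ if every component $Q$ of $V\setminus R$ carries positive vectors $u,v$ with

$$A_Qu\le Tu,\qquad v^TA_Q\le Tv^T,\qquad u_iv_j\le\kappa\,u_jv_i\quad(i,j\in Q).\tag{2}$$

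The Perron vectors of $A_Q$ always satisfy the first two conditions. These conditions give $u_{l'}\le Wu_l$ and $v_l\le Wv_{l'}$ on each link $l\to l'$ of $Q$. A path of $h$ links from $j$ to $i$ in $Q$ therefore gives

$$u_iv_j\le W^{2h}u_jv_i .\tag{3}$$

In particular, we may always take $\kappa\le W^{2N}$.

Our main result is the following. *For rational $A$, $T$, and $c$, a deterministic polynomial-time algorithm finds an admissible set $S$ such that*

$$c(S)=O(\Lambda+\log\kappa)\,c(R)\tag{4}$$

*for every admissible $R$ of asymmetry at most $\kappa$, and*

$$c(S)=O\!\left(\sqrt{\Lambda\log W\;c(V)\,c^*}\right).\tag{5}$$

*The implied constants are absolute, and the algorithm is not given $\kappa$.*

We begin the proof with some facts about resolvents. Rescale the data so that the costs are integers, and so that $T$ and the entries of $A$ are integers at most $H\ge1$. Put $\delta=(NH)^{-N}$. The eigenvalues of the integer matrix $A_X-TI$ have modulus at most $NH$, and the product of the nonzero ones is a nonzero integer. Each nonzero eigenvalue thus has modulus at least $\delta$, so

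$$\lambda(X)<T+\delta\quad\text{implies}\quad\lambda(X)\le T.\tag{6}$$

For a node set $C$ and a diagonal matrix $Y=\mathrm{diag}(y_k)\ge0$, which may be viewed as extra damping, let

$$G=(TI-A_C+Y)^{-1}.$$

We call $Y$ *stabilizing* if $G$ exists and is nonnegative. In that case $TI-A_C+Y=\tau I-F$, where $F\ge0$ has spectral radius below $\tau$ [12]. Hence $G=\sum_{m\ge0}F^m/\tau^{m+1}$, and $G_{ij}$ is the total weight of the walks from $i$ to $j$.

Removing node $k$ discards the walks that visit it, so $Y$ remains stabilizing. By the Schur complement formula, the new inverse, padded with zeros, is

$$G-\frac{G_{\cdot k}G_{k\cdot}}{G_{kk}}\ \ge0.\tag{7}$$

The walks that visit $k$ therefore have weight $G_{ik}G_{kj}/G_{kk}\le G_{ij}$. If $G_*$ is the padded inverse after removal of a set $R$, a union bound over walks gives

$$0\le G-G_*\le\sum_{k\in R\cap C}\frac{G_{\cdot k}G_{k\cdot}}{G_{kk}}.\tag{8}$$

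Lowering $y_k$ by an amount $\varepsilon$ with $\varepsilon G_{kk}<1$ also keeps $Y$ stabilizing, since the Sherman–Morrison formula gives

$$G'=G+\frac{\varepsilon\,G_{\cdot k}G_{k\cdot}}{1-\varepsilon G_{kk}},\qquad G\le G'\le\frac{G}{1-\varepsilon G_{kk}}.\tag{9}$$

The algorithm is built from *trials*, following the round-or-cut scheme of Ref. [13]. A trial has three parameters: a budget $\beta$, an integer $t$ with $2^t\ge4N^2$, and a depth $D\in\{1,\dots,N,\infty\}$. We say that $(t,D)$ *covers* an admissible set $R$ of asymmetry at most $\kappa$ if

$$2^t\ge4N^2\min\left(\sqrt\kappa,\;W^D\right).\tag{10}$$

The input to a trial is a fractional plan $x\in[0,1]^N$ with $c\cdot x\le\beta$. We will show that a trial either *succeeds*, returning an admissible $S$ with

$$c(S)\le96t\beta+O(\Lambda)\,[\beta+c(V)/D],\tag{11}$$

or *fails*, returning a vector $g\in[0,1]^N$ with

$$g\cdot x\le\tfrac14,\qquad g(R)\ge\tfrac34\ \text{ for every covered }R.\tag{12}$$

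The first step of a trial breaks the network into tightly connected pieces. Put $p_k=96tx_k$ and remove all nodes with $p_k\ge1$. Give each remaining node the length $\ell_k=x_k+1/(8D)$, and let the length of a path be the sum over all its nodes. With $\Omega=\sum_kc_k\ell_k$, we now remove further nodes, of total cost $O(\Lambda)\Omega$, so that each remaining component contains a path of length at most $1/8$ from any of its nodes to any other. This is Seymour's ball-growing argument [10,11,14], which we reproduce in the form that we need.

If $\Omega=0$ there is nothing to do. Otherwise remove the nodes with $\ell_k>1/64$, at cost at most $64\Omega$. Set $\omega=\Omega/N$ and $\mathrm{vol}\,X=\sum_{k\in X}(c_k\ell_k+\omega)$, so that the total volume is at most $2\Omega$.

Suppose that a component $X$, of volume $M$, has nodes whose distance within $X$ is $d(j,i)>1/8$. The out-ball of $j$ and the in-ball of $i$, both of radius $3/64$, are disjoint, so one of them has volume at most $M/2$. By symmetry under reversal of all links, assume that it is the out-ball. For $1/64\le r\le2/64$ define

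$$J_r=\{k:d(j,k)\le r\},\qquad \partial_r=\{k:d(j,k)-\ell_k\le r<d(j,k)\},$$

$$m(r)=\mathrm{vol}\,J_r+\sum_{k\in\partial_r}c_k\,[r-d(j,k)+\ell_k].$$

The function $m$ is nondecreasing and has slope $c(\partial_r)$ except at finitely many points. It satisfies $\omega\le\mathrm{vol}\,J_r\le m\le\mathrm{vol}(J_r\cup\partial_r)\le M/2$. Thus $\ln\ln(M/m)$ is nonincreasing, with values between $\ln\ln2$ and $\ln\ln2N$. Some $r$ must therefore have

$$c(\partial_r)\le\gamma\,m\ln(M/m),\qquad\gamma=64\ln\log 2N.$$

No link leads from $J_r$ to $X'=X\setminus(J_r\cup\partial_r)$. We remove $\partial_r$ and recurse on the components of $J_r$ and $X'$. The function $\phi(M)=\gamma M\ln(M/\omega)$ is increasing and superadditive for $M\ge\omega$, and

$$c(\partial_r)+\phi(\mathrm{vol}\,J_r)+\phi(\mathrm{vol}\,X')\le\gamma m\ln(M/m)+\phi(m)+\phi(M-m)\le\phi(M).$$

By induction, the recursion costs at most $\phi(2\Omega)=O(\Lambda)\Omega$. Only $O(N)$ different pairs $(J_r,\partial_r)$ occur, so one satisfying the outer inequality can be found by inspection. Doubling $\gamma$ absorbs the rounding of logarithms.

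Since $\Omega\le\beta+c(V)/(8D)$, this accounts for the second term of Eq. (11). For every ordered pair $i,j$ in a remaining component $C$, we fix a *return path* $P_{ji}\subseteq C$ from $j$ to $i$ of length at most $1/8$, taking $P_{ii}=\{i\}$. It has $x(P_{ji})\le1/8$ and at most $D$ nodes.

The second step treats each remaining component $C$ by starting from heavy damping and gradually releasing it. Write $Y=Z^2$ with $Z=\mathrm{diag}(z_k)$, let $\mathbf 1$ be the all-ones vector, and define

$$B=ZGZ,\qquad\sigma_m=\mathbf 1^TB^m\mathbf 1 .$$

Initially $z_k=2NH$ for all $k$. The common value $y=4N^2H^2$ is at least four times $T$ and four times any row sum of $A$. Hence $Y$ is stabilizing, $B_{kk}\ge y/(y+T)\ge4/5$, and the row sums of $B$ are at most $4/3$. In particular, $\sigma_t\le N(4/3)^t\le2^t$.

We now repeat the following move: *if $\sigma_t\le2^t$ and some node has $y_k>\delta$ and $B_{kk}>p_k$, multiply $z_k$ by $7/8$.* Throughout this process,

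$$Y\text{ is stabilizing},\qquad\sigma_t\le4^t,\qquad B_{kk}\ge\tfrac34p_k\quad(k\in C).\tag{13}$$

To see this, note that before a move $B_{kk}^t\le\sigma_t\le2^t$, so $B_{kk}\le2$. The move has $\varepsilon G_{kk}=\frac{15}{64}B_{kk}<\frac12$, and Eq. (9) gives $G\le G'\le2G$. Thus $B'\le2B$, and $\sigma_t$ grows by a factor of at most $2^t$. The entries $B_{jj}$ with $j\ne k$ do not decrease, while $B'_{kk}\ge\frac{49}{64}B_{kk}>\frac34p_k$. The process stops after $O(N^2\log NH)$ moves.

Suppose first that it stops with $\sigma_t\le2^t$ in every component. We then convert damping into removals. In each component, call the nodes with $y_k>\delta$ *undecided*, and let

$$\Phi=\sum_{j\text{ undecided}}c_jy_jG_{jj}.$$

Each undecided node has $y_jG_{jj}=B_{jj}\le p_j$, so initially $\Phi\le\sum_{j\in C}c_jp_j$. Take an undecided node $k$, and use the current $G$ to compute

$$b=y_kG_{kk},\qquad\Gamma=\sum_{j\ne k\text{ undecided}}c_jy_j\frac{G_{jk}G_{kj}}{G_{kk}}\ \ge0 .$$

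If $c_kb+\Gamma\ge c_k$, remove $k$. By Eq. (7), $\Phi$ falls by $c_kb+\Gamma$, which pays for the removal. Otherwise $b<1$ and $\Gamma<c_k(1-b)$, and we keep $k$ and set $y_k=0$. By Eq. (9), $Y$ stays stabilizing and $\Phi$ changes by $b[\Gamma/(1-b)-c_k]\le0$. This rule derandomizes the sequential sampling of a determinantal process with kernel $YG$, familiar from random spanning forests [15].

When all nodes have been decided, the survivors $X$ carry a stabilizing $Y\le\delta I$. The positive vector $G\mathbf 1$ then satisfies $A_XG\mathbf 1<(T+\delta)G\mathbf 1$, so $\lambda(X)\le T$ by Eq. (6). The set of all removed nodes is therefore admissible. The nodes removed here, together with those having $p_k\ge1$, cost at most $\sum_kc_kp_k\le96t\beta$. This proves Eq. (11).

Suppose instead that the process stops with $2^t<\sigma_t\le4^t$ in some component $C$. We then extract a measure of importance. Since $B\ge0$, we have $\sigma_{2t}\le\sigma_t^2\le4^t\sigma_t$, so the ratios $\sigma_{m+1}/\sigma_m$ for $t\le m<2t$ cannot all exceed 4. Let $s$ be the first such $m$ whose ratio is at most 4. Then

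$$s<2t,\qquad\sigma_s>2^t,\qquad\sigma_{s+1}\le4\sigma_s.\tag{14}$$

For $k\in C$ define

$$w_k=\frac1{\sigma_sB_{kk}}\sum_{r=1}^{s}(\mathbf 1^TB^r)_k\,(B^{s+1-r}\mathbf 1)_k,\qquad w'_k=\frac1{\sigma_s}\sum_{i,j:\;k\in P_{ji}}(B^s)_{ij},\tag{15}$$

and set both to zero outside $C$. The trial returns $g_k=\min(1,w_k+w'_k)$.

The quantity $w_k$ is a finite-time version of Eq. (1). If $Y$ is a multiple of the identity, $B$ has the same Perron vectors as $A_C$, and as $s\to\infty$ the ratio $w_k/s$ tends to a constant times $\hat I_k/G_{kk}$. The divisor discounts walks that return to $k$ repeatedly. The term $w'_k$ credits $k$ with the walks that its removal may prevent from closing up.

To check the first part of Eq. (12), note that Eqs. (13) and (14) give

$$72t\;w\cdot x\le\sum_kB_{kk}w_k=s\,\frac{\sigma_{s+1}}{\sigma_s}\le8t .$$

Also $w'\cdot x\le1/8$, because this is a weighted average of the numbers $x(P_{ji})$. Thus $g\cdot x\le\frac19+\frac18<\frac14$.

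For the second part, let $R$ be covered and put $B_*=ZG_*Z$. Equation (8) holds with $B,B_*$ in place of $G,G_*$. Inserting it in

$$B^s-B_*^s=\sum_{r=1}^sB_*^{r-1}(B-B_*)B^{s-r},$$

using $0\le B_*\le B$, and summing all entries, we obtain

$$\sigma_s-\mathbf 1^TB_*^s\mathbf 1\le\sigma_s\,w(R).\tag{16}$$

This inequality takes the place of first-order perturbation theory. It needs neither a spectral gap nor a small perturbation.

It remains to bound the entries of $B_*^s$. The pairs $(i,j)$ for which $P_{ji}$ meets $R$ contribute at most $\sigma_sw'(R)$ in total. Consider any other pair with $(B_*^s)_{ij}>0$. There is then a walk from $i$ to $j$ avoiding $R$, and $P_{ji}$ leads back. Hence $i$, $j$, $P_{ji}$, and all such walks lie in one component $Q$ of $V\setminus R$. It follows that $(B_*^s)_{ij}=(\tilde B^s)_{ij}$, where $\tilde B=Z\tilde GZ$ and $\tilde G$ is the resolvent on $Q\cap C$.

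Restrict the vectors of Eq. (2) to $Q\cap C$. They satisfy

$$(TI-A_{Q\cap C}+Y)u\ge Yu,\qquad v^T(TI-A_{Q\cap C}+Y)\ge v^TY.$$

Multiplying by $\tilde G\ge0$ and then by $Z$ gives $\tilde BZu\le Zu$ and $v^TZ\tilde B\le v^TZ$. After $s$ iterations,

$$(\tilde B^s)_{ij}\,z_ju_j\le z_iu_i,\qquad v_iz_i\,(\tilde B^s)_{ij}\le v_jz_j .$$

In the product of these two inequalities the damping cancels. With Eqs. (2), (3), and (10), we find

$$(B_*^s)_{ij}\le\sqrt{\frac{u_iv_j}{u_jv_i}}\le\min\left(\sqrt\kappa,W^D\right)\le\frac{2^t}{4N^2}.\tag{17}$$

These pairs therefore contribute at most $2^t/4<\sigma_s/4$. Combining this with Eq. (16) gives $w(R)+w'(R)\ge3/4$. Truncating the entries at 1 preserves this bound, and Eq. (12) follows.

We now use the importance to correct the plan, by the relaxation method for linear inequalities [16]. Start from $x=0$. After each failed trial, project $x+g/(2N)$ onto the convex set $\{x\in[0,1]^N:c\cdot x\le\beta\}$, and round each coordinate down to a multiple of $1/(16N^2)$.

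Suppose that some covered $R$ has $c(R)\le\beta$, and let $\chi$ be its indicator vector. By Eq. (12), $g\cdot(\chi-x)\ge1/2$. Since $\|g\|^2\le N$,

$$\left\|x+\frac g{2N}-\chi\right\|^2\le\|x-\chi\|^2-\frac1{4N}.$$

Projection does not increase the squared distance to $\chi$, and rounding increases it by at most $1/(8N)$. As it is initially at most $N$, one of the first $8N^2+1$ trials succeeds.

The full algorithm first tests, using Eq. (6), whether the empty set is admissible, and returns it if so. Otherwise it runs up to $8N^2+1$ trials for each choice of $\beta$, $t$, and $D$, where $\beta$ ranges over the powers of two from 1 to $2c(V)$ and $t\le\lceil\log(4N^2W^N)\rceil$. It returns the cheapest set found. There are polynomially many choices, and all numbers that arise are rationals of polynomial length, so the running time is polynomial.

To obtain Eq. (4), take $D=\infty$, $c(R)\le\beta<2c(R)$, and $t=\lceil\log(4N^2\sqrt\kappa)\rceil$ in Eq. (11). To obtain Eq. (5), let $R$ be optimal, take $c^*\le\beta<2c^*$, and put $t=\lceil\log(4N^2W^D)\rceil$. This gives

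$$c(S)=O\left[(\Lambda+D\log W)\,c^*+\Lambda\,c(V)/D\right].$$

The same bound holds for $D>N$, by Eq. (4) with $\kappa=W^{2N}$. Choosing $D=\lceil\sqrt{\Lambda c(V)/(c^*\log W)}\,\rceil$ yields the right side of Eq. (5) plus $O[(\Lambda+\log W)c^*]$. Since also $c(S)\le c(V)$, this extra term may be replaced by its geometric mean with $c(V)$, which Eq. (5) absorbs. The proof is complete.

We turn to some examples. For an unweighted network with unit costs we may assume $T<N$, so that $W\le N$. Equation (5) then says that if removing a fraction $f$ of the nodes suffices, the algorithm removes a fraction $O(\log N\sqrt{f\log\log N})$. Its approximation ratio is thus $O(\sqrt{N\log\log N}\,\log N)$ on every such network.

Equation (4) gives much more in several natural situations. If the components left by an optimal solution have diameter at most $d$, Eq. (3) gives the ratio $O(\Lambda+d\log W)$. This is polylogarithmic when those components are small worlds and $W$ is polynomial in $N$. If every pair of nodes is linked in both directions, then $d\le1$, and the ratio is $O(\Lambda+\log W)$ with no further assumption.

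The guarantee also applies to every solution that tolerates small errors in the data. Suppose that $R$ remains admissible when all entries of $A$, including the zeros, are raised by $\eta>0$. The Perron vectors of the perturbed matrix on $V\setminus R$ satisfy $\eta u_i\le Tu_j$ and $\eta v_j\le Tv_i$ for all $i,j$, so $\kappa\le(T/\eta)^2$. On any directed network, therefore, our cost is within $O(\Lambda)$ of the cheapest solution that survives errors of size $T/N^{10}$, or of any other inverse polynomial size.

Removal by Eq. (1) has no comparable property. Take unit costs and $T=0$, and join two hubs in both directions to each of the other $N-2$ nodes, with weight $2^{-r}$ on the links of the $r$th node. At every stage each hub has $\hat I=1/4$, while the most heavily linked remaining node has $\hat I\ge3/8$. That strategy thus removes $N-2$ nodes. Removing the two hubs suffices and has $\kappa=1$, so our algorithm removes $O(\Lambda)$ nodes.

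Four remarks are in order.

(i) Link removal is a special case. Form a network whose nodes are the links of $A$, with weight $A_{jl}$ from $(i,j)$ to $(j,l)$. Its matrix and $A$ are products of the same two rectangular matrices in opposite orders. They therefore have the same spectral radius, and this remains true after any links are removed. Its nontrivial components are the link sets of the components of the original network. On these, the vectors $u'_{(i,j)}=u_j$ and $v'_{(i,j)}=v_iA_{ij}$ satisfy Eq. (2) with $\kappa W^2$ in place of $\kappa$, because

$$\frac{u_j}{Tv_j}\le\frac{u'_{(i,j)}}{v'_{(i,j)}}\le\frac{Tu_i}{a^2v_i}.$$

Thus Eq. (4) holds for links with an added term $\log W$ in the ratio, and Eq. (5) holds with $c(V)$ replaced by the total cost of the links.

(ii) For $T=0$ the problem is the directed feedback vertex set problem, and $\kappa=1$. Equation (4) then matches the $O(\Lambda)$ ratio of Refs. [10,11]. No constant ratio is possible for that problem under the unique games conjecture [17], and a recent preprint obtains this conclusion assuming only $\mathrm P\ne\mathrm{NP}$ [18]. The term $\Lambda$ in Eq. (4) therefore cannot be replaced by a constant.

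(iii) In an undirected network every surviving walk can be reversed and $\kappa=1$. The ball growing and the return paths can then be omitted, with $w'=0$. This gives the ratio $O(\log N)$ for node removal without the excess $\epsilon T$ allowed in Ref. [8].

(iv) We have not shown that the ratio is polylogarithmic on every directed network, since $\log\kappa$ can be of order $N\log W$. In that regime our guarantee is Eq. (5). The algorithm is also considerably slower than ranking by Eq. (1), and we have neither optimized its constants nor tested it numerically.

To summarize, a finite-time form of the dynamical importance, corrected for repeated visits and for return paths, gives a necessary condition on sets whose removal meets a spectral target. Combined with a rule that converts damping into removals, it yields a polynomial-time control strategy for arbitrary directed networks. The strategy never exceeds the target, and its cost obeys Eqs. (4) and (5).

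---

[1] J. G. Restrepo, E. Ott, and B. R. Hunt, Phys. Rev. E **71**, 036151 (2005).

[2] Y. Wang, D. Chakrabarti, C. Wang, and C. Faloutsos, in *Proc. 22nd Symposium on Reliable Distributed Systems* (2003).

[3] J. G. Restrepo, E. Ott, and B. R. Hunt, Phys. Rev. Lett. **100**, 058701 (2008).

[4] J. G. Restrepo, E. Ott, and B. R. Hunt, Phys. Rev. Lett. **97**, 094102 (2006); arXiv:cond-mat/0606122.

[5] A. Milanese, J. Sun, and T. Nishikawa, Phys. Rev. E **81**, 046112 (2010).

[6] E. Young and M. A. Porter, arXiv:2403.14584.

[7] P. Van Mieghem *et al.*, Phys. Rev. E **84**, 016101 (2011).

[8] S. Saha, A. Adiga, B. A. Prakash, and A. K. S. Vullikanti, in *Proc. SIAM International Conference on Data Mining* (2015); arXiv:1501.06614.

[9] V. M. Preciado, M. Zargham, C. Enyioha, A. Jadbabaie, and G. Pappas, arXiv:1309.6270.

[10] P. D. Seymour, Combinatorica **15**, 281 (1995).

[11] G. Even, J. Naor, B. Schieber, and M. Sudan, Algorithmica **20**, 151 (1998).

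[12] A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences* (SIAM, 1994), Chap. 6.

[13] R. D. Carr, L. K. Fleischer, V. J. Leung, and C. A. Phillips, in *Proc. 11th ACM–SIAM Symposium on Discrete Algorithms* (2000).

[14] K. Bringmann, N. Fischer, B. Haeupler, and R. Latypov, arXiv:2502.05687.

[15] L. Avena and A. Gaudillière, J. Theor. Probab. **31**, 1975 (2018).

[16] S. Agmon, Canad. J. Math. **6**, 382 (1954); T. S. Motzkin and I. J. Schoenberg, *ibid.* **6**, 393 (1954).

[17] O. Svensson, Theory Comput. **9**, 759 (2013).

[18] OpenAI, *Constant-factor hardness of directed feedback vertex set*, preprint, github.com/openai/math (2026).
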